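\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\bP}{\ov{\mathcal{P}}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\sm}{\setminus}
\newcommand{\col}{{\rm col}}
\newcommand{\qrst}{q{\rm RS}t}
\newcommand{\qtrsk}{qt{\rm RSK}}

\title{A $(q,t)$-RSK correspondence for the full\\ Macdonald Cauchy identity}
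\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence $\qrst$ of Aigner and Frieden from permutations to all nonnegative integer matrices. The extension is a probabilistic bijection, given by an explicit local growth rule, which proves the full Cauchy identity for Macdonald polynomials. It specializes to both the row and the column version of the $q$-RSK of Matveev and Petrov, and the same construction gives a $(q,t)$-Bender--Knuth involution. The probabilities of this rule are rational functions which can take negative values. From it we derive a second extension of $\qrst$, whose probabilities are rational and lie in $[0,1]$ whenever $q,t\in[0,1)$ or $q,t\in(1,\infty)$. It specializes to RSK, to the Burge correspondence, to both Matveev--Petrov algorithms, and to the Hall--Littlewood RSK of Bufetov and Matveev.
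\end{abstract}

\tableofcontents

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence matches nonnegative integer matrices with pairs of semistandard Young tableaux of equal shape, and thereby proves the Cauchy identity for Schur functions. For Macdonald polynomials, the Cauchy identity is a weighted version of the same count:
\begin{equation}\label{eq:cauchy}
\sum_{A=(a_{ij})}\ \prod_{i,j} g_{a_{ij}}(x_iy_j)^{a_{ij}}=\sum_{P,Q}\psi_P(q,t)\vp_Q(q,t)\,\mathbf x^P\mathbf y^Q,\qquad g_a=\frac{(t;q)_a}{(q;q)_a}.
\end{equation}
No bijection preserves these weights. One therefore asks for a \emph{probabilistic bijection} in the sense of \cite{BM,BuP19}, which spreads the weight of each matrix over several pairs of tableaux.

When $t=0$ or $q=0$, such maps were found for words in \cite{BoP,BuP15,OP}. Three algorithms of this kind accept arbitrary matrices. Matveev and Petrov \cite{MP} constructed $q$-deformations of RSK and of its column version, the Burge correspondence (see also \cite{Pei}), and Bufetov and Matveev \cite{BM} constructed a $t$-deformation of the Burge correspondence.

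For general $q$ and $t$, the correspondence $\qrst$ of Aigner and Frieden \cite{AF} treats permutation matrices. They asked for an extension to all matrices, if possible one containing the three algorithms above, and for a probabilistic Bender--Knuth involution \cite[\S1.2]{AF}. Frieden and Schreier-Aigner \cite{FS} then lifted \emph{dual} RSK, which also covers the part of \eqref{eq:cauchy} that is squarefree in $\mathbf y$. Recently, Schreier-Aigner and Valencia-Porras \cite{SV} showed that a lift of RSK and a lift of the Bender--Knuth involution determine each other, provided certain limits exist. They constructed a special case of the latter, and they record both general problems as open.

We construct two extensions of $\qrst$ to all matrices. The first, $\qtrsk$, is given by an explicit formula and proves \eqref{eq:cauchy} (Theorem \ref{thm:main}). It comes with a $(q,t)$-Bender--Knuth involution for all semistandard tableaux (Theorem \ref{thm:BK}). As in \cite{AF}, its ``probabilities'' are rational functions with sum $1$. Unlike those of $\qrst$, they can be negative for $q,t\in(0,1)$. The second extension, $\qtrsk^+$, has rational probabilities which are nonnegative on the same region as those of $\qrst$, and it contains all three one-parameter algorithms (Theorem \ref{thm:plus}). Both maps exchange $P$ and $Q$ when the matrix is transposed. Table \ref{tab} compares them.

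\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & $\qtrsk$ & $\qtrsk^+$\\ \hline
permutation matrices & $\qrst$ \cite{AF} & $\qrst$ \cite{AF}\\
$t\to0$ & $q$-RSK \cite{MP} & $q$-RSK \cite{MP}\\
$t\to\infty$, $q\to q^{-1}$ & $q$-Burge \cite{MP} & $q$-Burge \cite{MP}\\
$q\to\infty$, $t\to t^{-1}$ & differs from \cite{BM} & $t$-Burge \cite{BM}\\
$q=t$ & nonnegative & nonnegative\\
$q,t\in[0,1)$ or $q,t\in(1,\infty)$ & signed & nonnegative
\end{tabular}
\caption{Specializations of the two correspondences.}\label{tab}
\end{table}

\subsection{Methods}

Following \cite{AF,BM}, we use Fomin's growth diagrams \cite{Fomin} to reduce the problem to one square. We encode a column of a Young diagram by a monomial in $q$ and $t$. The weight of a square then becomes a product over pairs of columns, and the identity to be proved becomes a limit of Ruijsenaars' identity \eqref{eq:ruij}. That identity is due to Ruijsenaars \cite{Rui}; its relation to Macdonald polynomials appears in \cite{LSW}.

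The new ingredient is a refinement of this identity. We require that a column which does not take part in a move contribute only a fixed product of factors to its probability. This requirement is a triangular linear system for a kernel $L(I|J)$, where $I$ is the set of columns that boxes leave and $J$ is the set of columns that they enter. A residue computation solves the system and shows that $L(I|J)=0$ unless $|I|=|J|$, so that the number of boxes is conserved. The computation is in the style of Korepin's recursion for the domain wall partition function \cite{Ize,Kor}.

This gives the Bender--Knuth rule. We pass to RSK by making the first row infinitely long. This is the mechanism of \cite{SV}, and for our rule we prove that the limits exist. Finally, we obtain $\qtrsk^+$ by interpolating between one-parameter rules and then correcting the output distribution.

\subsection{Future directions}

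The construction of $\qtrsk^+$ is much less canonical than that of $\qtrsk$. It involves choices, and it uses the identity proved by $\qtrsk$ instead of proving it again. We do not know whether there is a nonnegative rule which is also a bumping procedure with factorized steps, as $\qrst$ is. It would also be interesting to determine exactly where $\qtrsk$ is nonnegative.

\subsection{Outline of paper}

In \S\ref{sec:prelim} we recall the weights and the reduction to local rules. In \S\ref{sec:local} we define the kernel and the probabilities, and prove that they give probabilistic bijections. The specializations $t=0$, $t=\infty$ and $q=t$ are computed in \S\ref{sec:spec}, and $\qtrsk^+$ is constructed in \S\ref{sec:plus}.

\section{Preliminaries on Macdonald polynomials and growth diagrams}\label{sec:prelim}

\subsection{Monomial expansions}

We write $\la'$ for the conjugate of a partition $\la$, and $\mu\prec\la$ if $\la/\mu$ is a horizontal strip. Put
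\[
b(n,\ell)=\frac{1-q^nt^{\ell+1}}{1-q^{n+1}t^\ell},\qquad\text{so that}\qquad g_a=b(0,0)\,b(1,0)\cdots b(a-1,0).
\]
Let $b_\la(c)=b(n,\ell)$ if the cell $c\in\la$ has arm-length $n$ and leg-length $\ell$, and let $b_\la(c)=1$ if $c\notin\la$. For $\mu\prec\la$, define
\[
\psi_{\la/\mu}=\prod_c\frac{b_\mu(c)}{b_\la(c)},\qquad \vp_{\la/\mu}=\prod_c\frac{b_\la(c)}{b_\mu(c)}.
\]
The first product is over the cells whose row meets $\la/\mu$ but whose column does not. The second is over the cells whose column meets $\la/\mu$. A semistandard tableau $P$ is a chain of horizontal strips, and $\psi_P,\vp_P$ are the products of these factors along the chain. The Macdonald polynomials are $P_\la=\sum\psi_P\mathbf x^P$ and $Q_\la=\sum\vp_P\mathbf x^P$, summed over tableaux of shape $\la$ \cite[VI.7]{Mac}. As in \cite{AF}, we use nothing else about them.

\subsection{Probabilistic bijections and local rules}

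A \emph{probabilistic bijection} between finite weighted sets $(\D,\omega)$ and $(\U,\ov\omega)$ consists of elements $\fP(x\to y)$ and $\bP(x\leftarrow y)$ of $\mathbb Q(q,t)$ such that
\[
\sum_{y\in\U}\fP(x\to y)=1,\qquad\sum_{x\in\D}\bP(x\leftarrow y)=1,\qquad\omega(x)\fP(x\to y)=\bP(x\leftarrow y)\ov\omega(y).
\]
Summing the last equation over $x$ and $y$ shows that the two sets have equal total weight.

Let $k\ge0$, and let $\la,\rho$ be partitions with $|\la'_j-\rho'_j|\le1$ for all $j$. Define
\begin{align*}
\D_k(\la,\rho)&=\{(\mu,a):\mu\prec\la,\ \mu\prec\rho,\ a\ge0,\ |(\la\cap\rho)/\mu|+a=k\},&\omega(\mu,a)&=g_a\psi_{\la/\mu}\vp_{\rho/\mu},\\
\U_k(\la,\rho)&=\{\nu:\la\prec\nu,\ \rho\prec\nu,\ |\nu/(\la\cup\rho)|=k\},&\ov\omega(\nu)&=\psi_{\nu/\rho}\vp_{\nu/\la}.
\end{align*}
A \emph{local rule} is a choice of probabilistic bijection between these sets for all $\la,\rho,k$. It is \emph{symmetric} if it is unchanged by exchanging $\la$ and $\rho$.

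A \emph{growth} of an $m\times n$ matrix $A$ is an array of partitions $\Lambda_{ij}$, for $0\le i\le m$ and $0\le j\le n$, such that $\Lambda_{i-1,j}\prec\Lambda_{ij}$, $\Lambda_{i,j-1}\prec\Lambda_{ij}$ and $|\Lambda_{ij}|=\sum_{i'\le i,\,j'\le j}a_{i'j'}$. Its last column is a tableau $P$ and its last row is a tableau $Q$. Consider a square with entry $a$ and with $\mu,\rho,\la,\nu$ at its northwest, northeast, southwest and southeast corners. Then $(\mu,a)\in\D_k(\la,\rho)$ and $\nu\in\U_k(\la,\rho)$ for the same $k$. Given a local rule, we multiply the forward probabilities of all squares, and sum over the growths of $A$ with boundary $P,Q$. This defines $\fP(A\to P,Q)$. The backward probabilities define $\bP(A\leftarrow P,Q)$ in the same way. The next lemma is standard (compare \cite[\S4.6]{AF}).

\begin{lem}\label{lem:growth}
A local rule gives a probabilistic bijection between the matrices with given row and column sums, weighted by $\prod g_{a_{ij}}$, and the pairs of tableaux of equal shape with these contents, weighted by $\psi_P\vp_Q$. If the rule is symmetric, then $\fP(A\to P,Q)=\fP(A^{\rm T}\to Q,P)$, and likewise for $\bP$.
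\end{lem}

\begin{proof}
The growths of $A$ arise by choosing $\nu$ in one square after another, starting in the northwest, so the forward probabilities sum to $1$. The growths with boundary $P,Q$ arise by choosing $(\mu,a)$ starting in the southeast, so the backward probabilities sum to $1$. Now multiply the equations $\omega\fP=\bP\ov\omega$ over the squares of one growth. The factor $\psi$ or $\vp$ of each interior edge occurs once on each side and cancels. This leaves $\prod g_{a_{ij}}$ on the left and $\psi_P\vp_Q$ on the right. The last claim follows by transposing growths.
\end{proof}

\section{$(q,t)$-local growth rules}\label{sec:local}

\subsection{The weighted sets}

Set
\[
\al(x,y)=\frac{y-qx}{y-x},\qquad\zeta(x,y)=q^{-1}\al(x,y)\,\al(y,tx).
\]
Both functions depend only on $x/y$, and
\begin{equation}\label{eq:zeta}
\zeta(x,y)=\zeta(y,tx),\qquad\zeta(q^nt^\ell,1)=\frac{b(n-1,\ell)}{b(n,\ell)}.
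\end{equation}
A set in place of an argument means a product over that set. For example, $\al(R,tT)=\prod_{r\in R,\,s\in T}\al(r,ts)$. We write $I+z$ for $I\cup\{z\}$, $J-s$ for $J\sm\{s\}$, and $\Pi J$ for $\prod_{s\in J}s$. In limits and infinite products we take $q,t\in(0,1)$ algebraically independent. The infinite products all telescope to rational functions; for instance,
\begin{equation}\label{eq:tail}
\prod_{j>N}\al(z,q^{-j})=\frac1{1-q^{N+1}z}.
\end{equation}

\begin{lem}\label{lem:columns}
Let $\mu\prec\la$, let $C$ be the set of columns meeting $\la/\mu$, and put $w_j=q^{-j}t^{\mu'_j}$. Then
\[
\psi_{\la/\mu}=\prod_{i<j,\ i\notin C,\ j\in C}\zeta(w_j,w_i),\qquad\vp_{\la/\mu}=\prod_{i<j,\ i\in C,\ j\notin C}\zeta(w_i,w_j).
\]
\end{lem}

\begin{proof}
Add the cells of the strip from left to right. When the cell in column $j$ is added, consider the cell of the same row in a column $i<j$ with $i\notin C$. Its leg-length is $\mu'_i-\mu'_j-1$, and its arm-length rises from $j-i-1$ to $j-i$. By \eqref{eq:zeta}, this contributes $\zeta(w_i,tw_j)=\zeta(w_j,w_i)$ to $\psi_{\la/\mu}$.

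By telescoping, the product of $b_\mu(c)$ over column $i$ equals
\[
\prod_{j>i}\ \prod_{0\le\ell<\mu'_i-\mu'_j}\frac{b(j-i-1,\ell)}{b(j-i,\ell)}.
\]
If $i\in C$, replacing $\mu$ by $\la$ adds the factor with $\ell=\mu'_i-\mu'_j$ for each $j\notin C$. This factor is $\zeta(w_i,w_j)$.
\end{proof}

Fix $\la,\rho,k$. Column $j$ has \emph{height} $h_j=\min(\la'_j,\rho'_j)$, and we identify it with the monomial $w_j=q^{-j}t^{h_j}$. It is \emph{free} if $\la'_j=\rho'_j$. Let $X$ be the set of free columns, and let $e$ be the number of other columns. The free columns of height $i$ are consecutive, and we call them \emph{run} $i$. Run $0$ is infinite. A subset $S\subseteq X$ is \emph{left-justified} if it meets each run in an initial segment. Since $\al(w_j,w_i)=0$ exactly when $i=j-1$ and $h_i=h_j$, this means that no factor of $\al(S,X\sm S)$ vanishes.

An element $(\mu,a)\in\D_k(\la,\rho)$ is determined by the set $R$ of columns of $(\la\cap\rho)/\mu$. An element $\nu\in\U_k(\la,\rho)$ is determined by the set $S$ of columns of $\nu/(\la\cup\rho)$. Both are subsets of $X$. Throughout, we put
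\begin{equation}\label{eq:sets}
T=X\sm R,\qquad U=X\sm S,\qquad I=R\sm S=R\cap U,\qquad J=S\sm R=S\cap T.
\end{equation}
The sets which occur are exactly those for which $|R|=k-a$, $|S|=k$, and $T$ and $S$ are left-justified.

\begin{lem}\label{lem:weights}
There is a nonzero $c$, depending only on $\la$ and $\rho$, such that $\omega(\mu,a)=c\,g_a\,\zeta(T,R)$ and $\ov\omega(\nu)=c\,\zeta(S,U)$.
\end{lem}

\begin{proof}
Let $C_\la=\{j:\la'_j>\rho'_j\}$ and $C_\rho=\{j:\rho'_j>\la'_j\}$. The strips $\la/\mu$, $\rho/\mu$, $\nu/\rho$, $\nu/\la$ occupy the columns $C_\la\cup R$, $C_\rho\cup R$, $C_\la\cup S$, $C_\rho\cup S$. Apply Lemma \ref{lem:columns}, and remove shifts by $t$ using $\zeta(x,y)=\zeta(y,tx)$. A pair $i<j$ of columns which are not both free contributes the same factor to either weight, independently of $R$ and $S$. The factor is
\begin{itemize}
\item $1$, if $i\in C_\la$ or $j\in C_\rho$;
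\item $\zeta(w_j,w_i)$, if $i$ is free and $j\in C_\la$;
\item $\zeta(w_i,w_j)$, if $i\in C_\rho$ and $j$ is free;
\item $\zeta(w_i,w_j)\zeta(w_j,w_i)$, if $i\in C_\rho$ and $j\in C_\la$.
\end{itemize}
Free columns $s\in T$ and $r\in R$ contribute $\zeta(r/t,s)=\zeta(s,r)$ to $\omega$, through $\psi$ if $s$ is left of $r$ and through $\vp$ otherwise. In the same way, $s\in S$ and $u\in U$ contribute $\zeta(s,u)$ to $\ov\omega$. Other pairs of free columns contribute $1$.
\end{proof}

\subsection{The probabilities}

\begin{defn}\label{def:L}
For disjoint finite sets of variables $I,J$ with $|J|\ge|I|$, define the \emph{kernel} $L(I|J)$ recursively. Let $a$ be the difference of the sizes of the two arguments. Put $L(\emptyset|J)=(q;q)_a\,\Pi J$ and
\begin{equation}\label{eq:rec}
L(I+z|J)=(1-q)\sum_{s\in J}\left[\frac{z\,\al(s,I)\al(J-s,s)}{z-s}-q^a\,\frac{z\,\al(I,ts)\al(s,J-s)}{z-ts}\right]L(I|J-s).
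\end{equation}
Also put $K(I|J)=L(I|J)/\al(J,I)$.
\end{defn}

Thus $L(I|J)$ is a sum of explicit products, one for each injection $I\to J$. We show below that it does not depend on the order in which the elements of $I$ are removed. The first values are
\begin{equation}\label{eq:K1}
K(\emptyset|\emptyset)=1,\qquad K(\emptyset|s)=(1-q)s,\qquad K(r|s)=\frac{(1-q)(1-t)\,rs}{(r-qs)(r-ts)}.
\end{equation}

\begin{defn}\label{def:P}
For $(\mu,a)\in\D_k(\la,\rho)$ and $\nu\in\U_k(\la,\rho)$, in the notation \eqref{eq:sets}, set
\begin{align}
\fP(\mu,a\to\nu)&=q^{a(e+k)-\binom a2}\,\frac{\al(S,U)}{\al(R,tT)}\,K(I|J),\label{eq:P}\\
\bP(\mu,a\leftarrow\nu)&=g_a\,\frac{\zeta(T,R)}{\zeta(S,U)}\,\fP(\mu,a\to\nu).\notag
\end{align}
\end{defn}

No denominator vanishes. Indeed, distinct columns carry distinct powers of $q$. We have $\al(J,I)\ne0$ because $J\subseteq T$, $I\subseteq R$ and $T$ is left-justified. Finally, $\al(r,ts)=0$ would require $s$ to be left of $r$ and lower than $r$.

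\begin{thm}\label{thm:local}
Definition \ref{def:P} is a symmetric local rule.
\end{thm}

The same kernel gives a Bender--Knuth rule. Fix $\mu\subseteq\nu$ and consider the partitions $\kappa$ with $\mu\prec\kappa\prec\nu$, weighted by $\psi_{\kappa/\mu}\psi_{\nu/\kappa}$. In this setting let $h_j=\mu'_j$, and let $X$ be the finite set of the monomials $w_j=q^{-j}t^{h_j}$ with $\nu'_j-\mu'_j=1$. Recording the columns of $X$ which meet $\kappa/\mu$ identifies the partitions $\kappa$ with the left-justified subsets of $X$. For left-justified $T$ and $S$ with $|T|+|S|=|X|$, put $R=X\sm T$ and, in the notation \eqref{eq:sets},
\begin{equation}\label{eq:BK}
p(T,S)=\frac{\al(S,U)}{\al(R,tT)}\,K(I|J).
\end{equation}

\begin{thm}\label{thm:BK}
For each $n$, the forward probabilities $p(T,S)$ and the backward probabilities $p(S,T)$ form a probabilistic bijection between the partitions $\kappa$ with $|\kappa/\mu|=n$ and those with $|\nu/\kappa|=n$.
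\end{thm}

Applied to the entries $i$ and $i+1$ of a tableau, this rule exchanges their multiplicities and is its own inverse in the probabilistic sense. In particular, it proves that $\sum\psi_P\mathbf x^P$ is a symmetric function.

\subsection{Proofs of Theorems \ref{thm:local} and \ref{thm:BK}}

The key step is the following identity.

\begin{prop}\label{prop:key}
For disjoint finite sets of variables $R$ and $T$,
\begin{equation}\label{eq:key}
\al(R,tT)=\sum_{I\subseteq R,\ J\subseteq T}\al(R\sm I,T\sm J)\,\al(R\sm I,I)\,\al(J,T\sm J)\,L(I|J),
\end{equation}
where the sum is restricted to $|I|=|J|$. For arguments of equal size, $L$ is symmetric in each argument, and it satisfies (with $a=0$)
\begin{align}
L(I+z|J)&=(1-q)\sum_{s\in J}\left[\frac{s\,\al(s,I)\al(J-s,s)}{z-s}-q^a\,\frac{ts\,\al(I,ts)\al(s,J-s)}{z-ts}\right]L(I|J-s),\label{eq:recI}\\
L(I|J+y)&=(1-q)\sum_{r\in I}\left[\frac{r\,\al(r,I-r)\al(J,r)}{r-y}-\frac{r\,\al(I-r,r)\al(r,tJ)}{r-ty}\right]L(I-r|J).\label{eq:recJ}
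\end{align}
\end{prop}

\begin{proof}
Drop the restriction $|I|=|J|$, and regard \eqref{eq:key}, for all $R$ and $T$, as a system of equations for unknown functions $\tL(I|J)$. Write $W(I,J)$ for the coefficient of $\tL(I|J)$. Since $W(R,T)=1$, the system is triangular. It therefore has a unique solution, which is symmetric in each argument and has $\tL(\emptyset|\emptyset)=1$. We show that $\tL(I|J)$ equals $L(I|J)$ if $|I|=|J|$, and vanishes otherwise.

\emph{Step 1: poles.} We claim that $\tL(R|T)\prod_{r\in R,\,s\in T}(r-s)(r-ts)$ is a polynomial. By induction, all other terms of \eqref{eq:key} have at most simple poles, along hyperplanes $r=s$, $r=ts$, $r=r'$ and $s=s'$. A symmetric function cannot have a simple pole along $r=r'$ or $s=s'$, and the claim follows.

\emph{Step 2: residues.} We claim that, up to terms regular on the hyperplane in question,
\begin{equation}\label{eq:res}
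\tL(I+z|J+s)=\begin{cases}
\ \ \dfrac{(1-q)z}{z-s}\,\al(s,I)\,\al(J,s)\,\tL(I|J)&\text{near }z=s,\\[3mm]
-\dfrac{(1-q)z}{z-ts}\,\al(I,ts)\,\al(s,J)\,\tL(I|J)&\text{near }z=ts.
\end{cases}
\end{equation}
Consider the equation for $R+z$ and $T+s$, and let $I\subseteq R$, $J\subseteq T$. The terms indexed by $(I+z,J)$ and $(I,J+s)$ have no factor involving both $z$ and $s$. The other terms are
\begin{gather}
W(I,J)\,\al(R\sm I,z)\,\al(s,T\sm J)\cdot\tL(I+z|J+s),\label{eq:t1}\\
W(I,J)\,\al(R\sm I,s)\,\al(z,T\sm J)\cdot\al(z,s)\,\al(z,I)\,\al(J,s)\,\tL(I|J).\label{eq:t2}
\end{gather}
Note that $\al(z,y)=1-(1-q)z/(z-y)$.

At $z=s$, the left-hand side is regular, and the factors before the dots in \eqref{eq:t1} and \eqref{eq:t2} agree. Taking residues gives a homogeneous triangular system for the difference of the residues of the two sides in the first case of \eqref{eq:res}. Hence this difference is zero.

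At $z=ts$, only the terms \eqref{eq:t1} are singular on the right. The singular part of the left-hand side is
\[
-\frac{(1-q)z}{z-ts}\,\al(R,ts)\,\al(s,T)\,\al(R,tT).
\]
Substitute $\al(R,tT)=\sum W(I,J)\tL(I|J)$ and compare with \eqref{eq:t1}. Triangularity gives the second case.

\emph{Step 3: vanishing.} We prove two statements together by induction on $|R|+|T|$:
\begin{enumerate}
\item[(i)] $\tL(R|T)\to0$ when some $z\in R$ tends to $0$ or $\infty$, or some $y\in T$ tends to $\infty$;
\item[(ii)] $\tL(R|T)=0$ if $|R|\ne|T|$.
\end{enumerate}
Let $z\to\infty$ in \eqref{eq:key}. The left-hand side tends to $q^{|T|}\al(R-z,tT)$. A term with $z\notin I$ tends to $q^{|T\sm J|+|I|}$ times the corresponding term for $R-z$ and $T$. By (ii) for smaller sets, we may assume $|I|=|J|$, so this power is $q^{|T|}$. These terms therefore account for the whole left-hand side. The terms with $z\in I$ and $(I,J)\ne(R,T)$ tend to $0$ by (i) for smaller sets. Hence $\tL(R|T)\to0$. The limits $z\to0$ and $y\to\infty$ are treated in the same way, with $1$ in place of the powers of $q$. This proves (i).

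By (i) and Step 1, $\tL(R|T)$ is determined as a function of $z\in R$ by the residues \eqref{eq:res}. Its partial fraction expansion is \eqref{eq:rec} if we use the vanishing at $z=0$, and \eqref{eq:recI} if we use the vanishing at $z=\infty$; in both formulas $L$ is replaced by $\tL$ and $q^a$ by $1$. The expansion in $y\in T$ is \eqref{eq:recJ}. These recursions lower both sizes by one, which gives (ii) when $R\ne\emptyset$. When $R=\emptyset\ne T$, the equation reads $1=1+\tL(\emptyset|T)$ by induction. This proves (ii). Since $\tL$ satisfies \eqref{eq:rec}, it equals $L$ on arguments of equal size.
\end{proof}

\begin{cor}\label{cor:finite}
Let $X$ be a finite set of monomials $q^{-j}t^{h_j}$, with $h_j$ weakly decreasing in $j$. Give each subset $T$ the weight $\zeta(T,X\sm T)$, and discard the subsets of weight zero. Then $p(T,S)$ and $p(S,T)$ form a probabilistic bijection between the subsets $T$ of size $|X|-k$ and the subsets $S$ of size $k$.
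\end{cor}

\begin{proof}
The subsets of nonzero weight are the left-justified ones. The pairs $(I,J)$ in \eqref{eq:key} correspond to the $k$-subsets $S=(R\sm I)\cup J$, and $W(I,J)=\al(S,U)/\al(J,I)$. If $T$ is left-justified, this vanishes unless $S$ is left-justified. So \eqref{eq:key} says that $\sum_Sp(T,S)=1$, and likewise $\sum_Tp(S,T)=1$. The sets $I$ and $J$ do not change when $S$ and $T$ are exchanged, so
\[
\zeta(T,R)\,p(T,S)=q^{-k(|X|-k)}\al(T,R)\,\al(S,U)\,K(I|J)=\zeta(S,U)\,p(S,T).\qedhere
\]
\end{proof}

The resulting equality of total weights is Ruijsenaars' identity \cite{Rui},
\begin{equation}\label{eq:ruij}
\sum_{|R|=k}\zeta(X\sm R,R)=\sum_{|S|=k}\zeta(S,X\sm S).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:BK}]
By Corollary \ref{cor:finite}, it is enough to show that $\psi_{\kappa/\mu}\psi_{\nu/\kappa}$ is a constant times $\zeta(T,R)$. Call $\nu'_j-\mu'_j\in\{0,1,2\}$ the type of column $j$, and apply Lemma \ref{lem:columns} to a pair $i<j$. If $i$ has type $2$ or $j$ has type $0$, the pair contributes $1$. For the types $(0,1)$ and $(1,2)$ it contributes $\zeta(w_j,w_i)$, through exactly one of the two strips. For the type $(0,2)$ it contributes a factor independent of $\kappa$. The pairs of type $(1,1)$ contribute $\zeta(T,R)$, by \eqref{eq:zeta}.
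\end{proof}

To treat nonzero matrix entries, we send some of the variables to infinity. We need the identities
\begin{equation}\label{eq:qint}
(1-q)\sum_{s\in J}\al(s,J-s)=(1-q)\sum_{s\in J}\al(J-s,s)=1-q^{|J|}.
\end{equation}
The first is the case $z=0$ of the partial fraction expansion $\al(z,J)=q^{|J|}+(1-q)\sum_s\frac s{s-z}\al(s,J-s)$. The second follows from it by inverting the variables.

\begin{lem}\label{lem:limit}
Let $|J|=|I|+a$ and $|Z|=a$. As all elements of $Z$ tend to infinity,
\[
\Pi Z\cdot L(I\cup Z|J)\longrightarrow(t;q)_a\,L(I|J).
\]
Consequently, $L$ is symmetric in each argument and satisfies \eqref{eq:recI} for all $a$. For $a\ge1$ it also satisfies
\begin{equation}\label{eq:recA}
L(I|J)=\frac{1-q}{1-tq^{a-1}}\sum_{s\in J}s\left[\al(s,I)\al(J-s,s)-tq^{a-1}\al(I,ts)\al(s,J-s)\right]L(I|J-s).
\end{equation}
\end{lem}

\begin{proof}
As $z\to\infty$, we have $\al(s,z)\to1$ and $\al(z,ts)\to q$. Apply \eqref{eq:recI} to an element of $Z$. By induction on $a$, the limit of $\Pi Z\cdot L(I\cup Z|J)/(t;q)_a$ exists and satisfies \eqref{eq:recA}. For $I=\emptyset$ it equals $(q;q)_a\Pi J$, by \eqref{eq:recA} and \eqref{eq:qint}. Applying \eqref{eq:rec} and \eqref{eq:recI} to an element of $I$ instead shows that the limit satisfies both recursions, with the factor $q^a$. It is therefore $L(I|J)$.
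\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Symmetry is clear, and $\omega\fP=\bP\ov\omega$ holds by Lemma \ref{lem:weights}. It remains to prove that both families sum to $1$.

For $N\ge\max(\la_1,\rho_1)+2k$, let $X_N$ be the set of free columns $j\le N$. Its left-justified $k$-subsets are the sets $S$ coming from $\U_k(\la,\rho)$. Its left-justified subsets of size $|X_N|-k=N-e-k$ correspond to the elements $(\mu,a)$ of $\D_k(\la,\rho)$. They are the sets
\[
T_N=X_N\sm(R\cup Z),\qquad Z=\{z_1,\dots,z_a\},\qquad z_i=q^{-(N-a+i)}.
\]
As $y$ runs over the columns of height $0$ in $T_N$, the ratio $y/z_i$ runs over $q^i,q^{i+1},\dots$. For each of the finitely many other columns, $y/z_i\to0$ as $N\to\infty$. Hence
\[
\zeta(T_N,z_i)\to\prod_{n\ge i}\zeta(q^n,1)=b(i-1,0),\qquad
\frac{\al(z_i,tT_N)}{q^{N-e-k}}\to\prod_{n\ge i}\frac{1-tq^{n-1}}{1-tq^n}=1-tq^{i-1}.
\]
It follows that $\zeta(T_N,R\cup Z)\to g_a\zeta(T,R)$ and $\Pi Z\cdot\al(Z,tT_N)\to q^{\binom a2-a(e+k)}(t;q)_a$. Since $\al(J,Z)\to1$, Lemma \ref{lem:limit} gives
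\[
p(T_N,S)=\frac{\al(S,X_N\sm S)}{\al(R,tT_N)}\cdot\frac{\Pi Z\cdot K(I\cup Z|J)}{\Pi Z\cdot\al(Z,tT_N)}\longrightarrow\fP(\mu,a\to\nu).
\]
The weights converge as well, so $p(S,T_N)\to\bP(\mu,a\leftarrow\nu)$. The sums in Corollary \ref{cor:finite} have a fixed finite number of terms, and so they still equal $1$ in the limit.
\end{proof}

\subsection{$\qtrsk$: definition and an example}

Let $\qtrsk$ be the correspondence obtained from Definition \ref{def:P} by growth diagrams.

\begin{thm}\label{thm:main}
The correspondence $\qtrsk$ is a probabilistic bijection between the nonnegative integer matrices with given row and column sums, weighted by $\prod g_{a_{ij}}$, and the pairs of semistandard tableaux of equal shape with these contents, weighted by $\psi_P\vp_Q$. In particular, it proves \eqref{eq:cauchy}. It satisfies $\fP(A\to P,Q)=\fP(A^{\rm T}\to Q,P)$, and on permutation matrices it equals $\qrst$.
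\end{thm}

\begin{proof}
By Lemma \ref{lem:growth} and Theorem \ref{thm:local}, only the last claim needs proof. In a growth of a permutation matrix, each square has either $k=0$, which leaves no choice, or $k=1$ and $\la=\rho$. In the second case, list the nonempty runs from right to left. Let $o_0,\dots,o_d$ be their first elements, and let $q\iota_1,\dots,q\iota_d$ be the last elements of the finite ones. Up to a common factor, the $o_i$ and $\iota_i$ are the monomials used in \cite[\S4.5]{AF}. By the formulas there, $\qrst$ adds the box in column $o_m$ with probability
\[
p_{0,m}=\frac{\prod_i(o_m-\iota_i)}{\prod_{i\ne m}(o_m-o_i)}
\]
if $\mu=\la$. If $R=\{r\}$ with $r=q\iota_n$, the probability is proportional, as a function of $m$, to $p_{0,m}/\big((r-qo_m)(r-to_m)\big)$.

Telescoping along the runs gives $\al(z,X)=\prod_i(1-z/\iota_i)\big/\prod_i(1-z/o_i)$. Taking the residue at $o_m$ shows that $o_m\,\al(o_m,X-o_m)$ is proportional to $p_{0,m}$. Now use \eqref{eq:K1}; the formula for $K(r|s)$ equals $1$ at $r=s$, so it also covers the case $R=S$. We find that \eqref{eq:P} is proportional to the $\qrst$ probability. Both sum to $1$, so they are equal.
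\end{proof}

\begin{ex}\label{ex}
Let $A=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. The only choice is in the last square, where $\la=\rho=(2)$, $\mu=(1)$, $a=1$ and $k=2$. Here $X=\{tq^{-1},tq^{-2},q^{-3},q^{-4},\dots\}$ and $R=\{tq^{-2}\}$. The shapes $(4)$, $(3,1)$ and $(2,2)$ have the probabilities
\[
\frac{q(1-qt)^3}{(1-t)(1-q^2t)(1-q^3t)},\qquad\frac{(1-q)(1-2t+2q^2t-q^2t^2)}{(1-t)(1-q^3t)},\qquad\frac{t(1-q)^2}{(1-t)(1-q^2t)}.
\]
The second is negative if $\frac12<t<1$ and $q$ is small. Under $q\to\infty$, $t\to t^{-1}$ it becomes $(1-2t)/(1-t)$. Hence $\qtrsk$ does not specialize to the nonnegative rule of \cite{BM}.
\end{ex}

\begin{rem}
These signs do not come from a poor choice of kernel. Suppose that a rule has the form \eqref{eq:BK} for some rational functions $K$ independent of $X$, and that its probabilities sum to $1$ whenever $X$ consists of independent variables. Then \eqref{eq:key} holds, and triangularity forces $K$ to be the function of Definition \ref{def:L}.
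\end{rem}

\section{Specializations}\label{sec:spec}

\subsection{Column insertion: inverting $q$ and $t$}

Write $\fP^\col$ for the result of substituting $(q^{-1},t^{-1})$ for $(q,t)$ in $\fP$. Define $L^\col(\emptyset|J)=(q;q)_a$ and
\begin{equation}\label{eq:reccol}
L^\col(I+z|J)=(1-q)\sum_{s\in J}\left[\frac{ts\,\al(I,ts)\al(s,J-s)}{ts-z}-tq^a\,\frac{s\,\al(s,I)\al(J-s,s)}{s-z}\right]L^\col(I|J-s).
\end{equation}

\begin{lem}\label{lem:col}
We have $\ \fP^\col(\mu,a\to\nu)=(tq^a)^{|R\cap S|}\,\dfrac{\al(S,U)}{\al(R,tT)}\,\dfrac{L^\col(I|J)}{\al(J,I)}$.
\end{lem}

\begin{proof}
The substitution inverts each $w_j$. It divides each single factor $\al$ by $q$, and it multiplies the right-hand side of \eqref{eq:tail} by $-q^{N+1}z$. Hence it multiplies $\al(S,U)/\al(R,tT)$ by
\[
(-1)^aq^{a(2k+e+1-a)}\,t^{k-a}\,\Pi J/\Pi I.
\]
It turns the coefficient of $L(I|J-s)$ in \eqref{eq:recI} into $q^{-1-2|I|-2a}z/(ts)$ times the corresponding coefficient in \eqref{eq:reccol}. With $m=|I|$, it therefore turns $K(I|J)$ into
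\[
(-1)^aq^{-am-\binom{a+1}2}\,t^{-m}\,\frac{\Pi I}{\Pi J}\cdot\frac{L^\col(I|J)}{\al(J,I)}.
\]
Multiply these expressions by $q^{\binom a2-a(e+k)}$, and use $k-a-m=|R\cap S|$.
\end{proof}

\subsection{$q$-Whittaker specializations}

Write $(n)_q=(q;q)_n$. For $0\le v,c\le B\le\infty$, the $q$-hypergeometric distribution is
\[
H_{v,c,B}(p)=q^{(v-p)(c-p)}\,\frac{(v)_q\,(c)_q\,(B-v)_q\,(B-c)_q}{(p)_q\,(v-p)_q\,(c-p)_q\,(B-v-c+p)_q\,(B)_q},
\]
read as $0$ if an argument is negative. We recall the two rules of Matveev and Petrov \cite[\S6]{MP} in this notation. Put $\mu_0=\infty$, $c_i=\rho_i-\mu_i$ and $B_i=\mu_{i-1}-\mu_i$.

\begin{itemize}
\item \emph{$q$-RSK.} Let $p_0=a$, and for $i\ge1$ draw $p_i$ independently from $H_{\la_i-\mu_i,c_i,B_i}$. Put $\nu_i=\la_i+c_i-p_i+p_{i-1}$.
\item \emph{$q$-Burge.} Start with $G=a$ and $F=0$, and treat the rows $i\ge2$ in decreasing order. With $v=\mu_{i-1}-\la_i$, draw in turn
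\[
X_i\sim H_{v,G,\infty},\qquad Y_i\sim H_{v-X_i,c_i,B_i},\qquad Z_i\sim H_{v-X_i-Y_i,F,\infty}.
\]
Put $\nu_i=\la_i+X_i+Y_i+Z_i$. Replace $G$ by $G-X_i$ and $F$ by $F+c_i-Y_i-Z_i$. At the end put $\nu_1=\la_1+c_1+G+F$.\footnote{In \cite{MP} the entry $a$ is random: $X_i$ takes the value $x$ with probability $\theta^x(\theta;q)_{v-x}\binom vx_q$, and $\theta$ is then replaced by $\theta q^{v-x}$. We have conditioned on $a$, as in \cite[\S5.2]{AF}. The conditional law follows from the identity $\gamma_\theta(G)H_{v,G,\infty}(x)=\theta^x(\theta;q)_{v-x}\binom vx_q\gamma_{\theta q^{v-x}}(G-x)$, where $\gamma_\theta(n)=(\theta;q)_\infty\theta^n/(n)_q$.}
\end{itemize}
At $q=0$, the law $H_{v,c,B}$ is concentrated at $\min(v,c)$, and these become the local rules of RSK and of the Burge correspondence.

\begin{thm}\label{thm:whit}
At $t=0$, the rule $\fP$ is $q$-RSK and the rule $\fP^\col$ is $q$-Burge.
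\end{thm}

In both parts of the proof we use the following facts. As $t\to0$, the factor $\al(x,y)$ tends to $1$ if $x$ contains a higher power of $t$ than $y$, and to $q$ if it contains a lower power. All coefficients in \eqref{eq:rec} and \eqref{eq:reccol} have finite limits, so $L$ and $L^\col$ do too. The limits of $\al(J,I)$ and $\al(R,tT)$ are nonzero.

\begin{proof}[Proof for $\fP$]
Let run $i$ have $n_i$ columns, of which $d_i$ lie in $R$, $m_i$ lie in $T$, and $u_i$ lie in $S$. Thus $m_0=\infty$. Runs $i$ and $i-1$ are separated by $\delta_i=|\la_i-\rho_i|$ columns. For $i\ge1$ put $f_i=\sum_{j\ge i}(d_j-u_j)$, so that
\[
u_0=a+f_1,\qquad u_i=d_i-f_i+f_{i+1}.
\]
The rule $q$-RSK produces $\nu$ exactly when $p_i=d_i-f_i$ for all $i$. We must therefore show that $\fP$ becomes
\begin{equation}\label{eq:target}
\prod_{i\ge1}q^{f_i(f_i+\delta_i)}\,\frac{(d_i)_q\,(d_i+\delta_i)_q\,(m_{i-1})_q\,(m_{i-1}+\delta_i)_q}{(d_i-f_i)_q\,(f_i)_q\,(f_i+\delta_i)_q\,(m_{i-1}-f_i)_q\,(m_{i-1}+d_i+\delta_i)_q}.
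\end{equation}

Number the positions in each run from the left. In run $i\ge1$, the set $J$ occupies positions $1,\dots,\min(m_i,u_i)$, and $I$ occupies positions $\max(m_i,u_i)+1,\dots,n_i$. We compute $K$ by repeatedly removing the rightmost remaining elements $r\in I$ and $s\in J$. At $t=0$, the value $K(I|J)$ equals
\begin{align*}
&\text{(a)}\quad(1-q)\,s\,\al(J-s,s)\,K(I|J-s)&&\text{if }|J|>|I|,\\
&\text{(b)}\quad\frac{(1-q)s}{r-s}\,\frac{\al(J-s,s)}{\al(J,r)}\,K(I-r|J-s)&&\text{if $|J|=|I|$ and $r$ is right of $s$,}\\
&\text{(c)}\quad\frac{(1-q)r}{ts-r}\,\frac{\al(I-r,r)\,\al(r,t(J-s))}{\al(s,I)\,\al(J-s,r)}\,K(I-r|J-s)&&\text{if $|J|=|I|$ and $r$ is left of $s$.}
\end{align*}
These follow from \eqref{eq:recA}, from \eqref{eq:recI} with $z=r$, and from \eqref{eq:recJ} with $y=s$. Every other term in those recursions is $O(t)$ or contains a factor $\al(x/q,x)=0$. For (c), note that all of $I$ is then strictly higher than $s$.

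The step gives $0$ unless $s$ has height $0$ in (a), $r$ and $s$ have equal height in (b), and $r$ is exactly one higher than $s$ in (c). So $K$ vanishes unless $0\le f_i\le\min(d_i,n_i-u_i)$ for all $i\ge1$. Since $n_i-u_i-f_i=m_i-f_{i+1}$, this is also the support of \eqref{eq:target}. On this support the steps are as follows. In each, $\sigma$ is the position of $s$, and the products $\al$ telescope within runs.

First come the steps (a), for $f_1<\sigma\le u_0$. With $l=\max(\la_1,\rho_1)$, they contribute
\[
\prod_\sigma q^{-l-\sigma}(1-q^\sigma)=q^{-a(l+f_1)-\binom{a+1}2}\,\frac{(u_0)_q}{(f_1)_q}.
\]
Then, for $i=1,2,\dots$, there are $f_i$ steps (c) with $r$ in run $i$, followed by steps (b) inside run $i$. We drop the index $i$ and write $f'=f_{i+1}$. In the steps (c) we have $1\le\sigma\le f$, the position of $r$ is $\tau=n-f+\sigma$, and $r/(ts)=q^{f+\delta}$. They contribute
\[
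\prod_\sigma q^{f+\delta-2\sigma+1}\frac{(1-q^{\tau-m})(1-q^{\tau-u})}{(1-q^\tau)(1-q^{f+\delta-\sigma+1})}
=q^{\delta f}\,\frac{(d)_q\,(n-u)_q\,(n-f)_q\,(\delta)_q}{(d-f)_q\,(m-f')_q\,(n)_q\,(f+\delta)_q}.
\]
In the steps (b) we have $f'<\sigma\le\min(m,u)$, and the position of $r$ is $\tau=\sigma+\max(m,u)-f'$. They contribute
\[
\prod_\sigma q^{\tau-\sigma}\,\frac{1-q^\sigma}{1-q^\tau}=q^{(m-f')(u-f')}\,\frac{(m)_q\,(u)_q}{(f')_q\,(n-f)_q}.
\]
Put $\bar u_i=u_0+\dots+u_{i-1}$. The remaining factors of \eqref{eq:P} become
\begin{align*}
\al(S,U)&=\frac1{(u_0)_q}\prod_{i\ge1}q^{(n_i-u_i)\bar u_i}\,\frac{(n_i)_q}{(u_i)_q\,(n_i-u_i)_q},\\
\al(R,tT)&=\prod_{i\ge1}q^{m_i(d_1+\dots+d_i)}\,\frac{(m_{i-1}+d_i+\delta_i)_q\,(\delta_i)_q}{(m_{i-1}+\delta_i)_q\,(d_i+\delta_i)_q}.
\end{align*}
After cancellation, the factors $(\,\cdot\,)_q$ are those of \eqref{eq:target}.

It remains to compare the powers of $q$. Since $e+k-l=a-\sum_{i\ge1}m_i$, the prefactor of \eqref{eq:P} and the steps (a) together give the exponent $-af_1-a\sum_{i\ge1}m_i$. Since $d_1+\dots+d_i=\bar u_{i+1}-f_{i+1}-a$, the four factors with index $i$ together give
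\[
\delta_if_i+am_i+f_{i+1}^2+f_i\bar u_i-f_{i+1}\bar u_{i+1}.
\]
The last two terms telescope to $f_1\bar u_1=af_1+f_1^2$. The total is $\sum_if_i(f_i+\delta_i)$, as required.
\end{proof}

\begin{proof}[Proof for $\fP^\col$]
By Lemma \ref{lem:col}, only the sets $S\subseteq T$ survive at $t=0$. For these,
\[
\fP^\col=\al(S,T\sm S)\,L^\col(R|S)/\al(R,tT).
\]
The second term in the bracket of \eqref{eq:reccol} vanishes at $t=0$. By \eqref{eq:reccol} and \eqref{eq:qint}, $S$ can therefore be sampled one element at a time. First each $z\in R$, and then each of $a$ further particles, selects a column $s$ of the current set $T$, which is deleted from $T$. The selection probabilities are
\[
\frac{ts}{ts-z}\cdot\frac{(1-q)\,\al(s,T-s)}{\al(z,tT)}\qquad\text{and}\qquad(1-q)\,\al(s,T-s),
\]
respectively. Only the leftmost remaining column of a run can be selected.

Let $v_j$ be the number of columns of $T$ remaining in run $j$, which we call vacancies. If $s$ is in run $j$, then $(1-q)\al(s,T-s)=(1-q^{v_j})\,q^{v_{j+1}+v_{j+2}+\cdots}$. Suppose that $z$ is in run $i$ and in column $c$, and give it the \emph{label} $\beta=\mu_{i-1}-c+1$. Then
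\[
\al(z,tT)=q^{v_i+v_{i+1}+\cdots}\,\frac{1-q^\beta}{1-q^{\beta-v_{i-1}}},\qquad
\frac{ts}{ts-z}=\begin{cases}0&j\ge i,\\1/(1-q^{\beta-v_{i-1}})&j=i-1,\\1&j<i-1.\end{cases}
\]
These formulas describe particles moving through the runs from left to right. A particle with label $\beta$ stops in a run with $v$ vacancies with probability $(1-q^v)/(1-q^\beta)$. Otherwise it moves on, with label $\infty$. The $a$ further particles start at the far left with label $\infty$. The $d_i$ particles from run $i$ start in run $i-1$, whose boxes belong to row $i$, with labels $B_i,B_i-1,\dots,B_i-d_i+1$.

We make two observations. First, the law of the number of particles stopping in a run does not depend on their order of arrival. Indeed, for two consecutive particles, the probabilities that both stop and that neither stops are symmetric in their labels. Second, for $c$ particles with labels $B,\dots,B-c+1$, this law is $H_{v,c,B}$. This follows by induction on $c$ from
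\[
(1-q^{B-c})H_{v,c+1,B}(p)=(q^{v-p}-q^{B-c})H_{v,c,B}(p)+(1-q^{v-p+1})H_{v,c,B}(p-1).
\]
Hence $q$-Burge is a process of the same kind, in which row $i$ has $\mu_{i-1}-\la_i$ vacancies and $c_i$ particles with finite labels. If $\rho_i\le\la_i$, these numbers are $m_{i-1}$ and $d_i$, as in our process. If $\rho_i>\la_i$, there are $\delta_i$ extra vacancies and $\delta_i$ extra particles, with labels $m_{i-1}+\delta_i,\dots,m_{i-1}+1$. Let these arrive first. Each of them stops with probability $1$, which raises row $i$ from $\la_i$ to $\rho_i$, and what remains is our process.
\end{proof}

\subsection{The $q=t$ specialization}

At $q=t$ the kernel is essentially a square. For $I=\{r_1,\dots,r_m\}$ and $J=\{s_1,\dots,s_m\}$, consider the Izergin--Korepin determinant \cite{Ize,Kor}
\[
\Delta(I|J)=\frac{\prod_{i,j}(r_i-s_j)}{\prod_{i<j}(r_i-r_j)(s_j-s_i)}\,\det\left[\frac{(1-q)s_j}{(r_i-s_j)(r_i-qs_j)}\right]_{i,j=1}^m.
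\]

\begin{prop}
If $t=q$ and $|I|=|J|$, then $K(I|J)=\Delta(I|J)^2\,\Pi I/\Pi J$. The probabilities of $\qtrsk$ lie in $[0,1]$ for $q=t\in(0,1)\cup(1,\infty)$.
\end{prop}

\begin{proof}
As a function of $z$, the expression $\Delta(I+z|J+s)$ is $O(1/z)$ at infinity, and its only poles are simple poles at the points of $q(J+s)$. Expanding along the row of $z$ shows that it equals $\Delta(I|J)$ at $z=s$, and that its residue at $z=qs$ is $(1-q)s\,\Delta(I|J)\,\al(s,J)/\al(s,I)$. Using $\al(x,qs)=q/\al(s,x)$, we see that $\al(J,I)\Delta(I|J)^2\,\Pi I/\Pi J$ has only simple poles in $z$, satisfies \eqref{eq:res} with $t=q$, and vanishes at $z=\infty$. By induction it equals $L(I|J)$.

Lemma \ref{lem:limit} now gives $(q;q)_aK(I|J)\ge0$ for every $a$. Each single factor of $\al(S,U)$ and of $\al(R,qT)$ has the form $(q^n-q)/(q^n-1)$ with an integer $n\ne0,1$, and so is positive. In addition there are $2k-a$ tails \eqref{eq:tail}. For large $N$ these are positive if $q<1$ and negative if $q>1$, so their total sign is that of $(q;q)_a$. Hence $\fP\ge0$. All weights equal $1$ at $q=t$, so $\bP=\fP$.
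\end{proof}

\section{Nonnegative probabilities}\label{sec:plus}

Let $\Omega=[0,1)^2\cup(1,\infty]^2$. We call a rational function \emph{regular} on $\Omega$ if its reduced denominator does not vanish there, where on the second square we use the coordinates $q^{-1},t^{-1}$.

We use the following result of Bufetov and Matveev \cite[\S\S1.3, 3]{BM}. For the weights at $q=0$ there is a symmetric local rule, which we call \emph{$t$-Burge}, whose probabilities are rational in $t$ and lie in $[0,1]$ for $t\in[0,1)$. At $t=0$ it is the Burge rule. For $\la=\rho$ and $k=1$ it is the insertion of \cite{BuP15}, which is the limit $q\to\infty$, $t\to t^{-1}$ of $\qrst$ \cite[\S5.2]{AF}.

\begin{thm}\label{thm:plus}
There is a symmetric local rule whose probabilities are rational functions, regular on $\Omega$ and with values in $[0,1]$ there, such that the resulting probabilistic bijection $\qtrsk^+$ for \eqref{eq:cauchy} has the following properties.
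\begin{enumerate}
\item On permutation matrices it is $\qrst$.
\item At $t=0$ it is $q$-RSK, and at $t=\infty$ it is $q^{-1}$-Burge.
\item At $q=\infty$ it is $t^{-1}$-Burge.
\item At $q=t=0$ it is RSK, and at $q=t=\infty$ it is the Burge correspondence.
\end{enumerate}
\end{thm}

Fix $\la,\rho,k$. By Theorem \ref{thm:local}, the sets $\D_k(\la,\rho)$ and $\U_k(\la,\rho)$ have the same total weight. Dividing $\omega$ and $\ov\omega$ by it gives row vectors $\pi$ and $\ov\pi$ with sum $1$. Each $b(n,\ell)$ is regular and positive on $[0,1)^2$, and it is multiplied by $q/t$ when $q$ and $t$ are inverted. All weights are then multiplied by the same factor $(q/t)^{|\nu/\la|}$. Hence $\pi$ and $\ov\pi$ are invariant under inversion, and they are regular and positive on $\Omega$.

A probabilistic bijection is the same as a matrix $M$ with row sums $1$ and $\pi M=\ov\pi$. The backward probabilities are then $\pi(x)M(x,y)/\ov\pi(y)$. We call a matrix \emph{stochastic} if its row sums are $1$ and its entries are regular and nonnegative on $\Omega$. The matrix with all rows equal to $\ov\pi$ is a stochastic solution. It is the independent coupling used in \cite{BC,BF}, and it has none of the properties (1)--(4). The next lemma uses it to repair an approximate solution.

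\begin{lem}\label{lem:repair}
Let $F$ be stochastic. Suppose that $\pi F-\ov\pi=\eta\,\varepsilon$, where $\eta\ge0$ is a regular function and $\varepsilon$ is a regular row vector. Put
\[
\chi=\frac\eta2\left(1+\sum_y\frac{\varepsilon(y)^2}{\ov\pi(y)^2}\right),\qquad
M(x,y)=\frac{F(x,y)+\chi\,\ov\pi(y)-\eta\,\varepsilon(y)}{1+\chi}.
\]
Then $M$ is stochastic, $\pi M=\ov\pi$, and $M=F$ wherever $\eta=0$. The same holds for functions of $t\in[0,1)$ alone, with the weights taken at $q=0$.
\end{lem}

\begin{proof}
The entries are regular because $\chi\ge0$. The inequality $(1+z^2)/2\ge z$ gives $\chi\ov\pi(y)\ge\eta\varepsilon(y)$, so they are nonnegative. The row sums are $1$ because the entries of $\pi F-\ov\pi$ sum to $0$. Finally, $(1+\chi)\pi M=\pi F+\chi\ov\pi-\eta\varepsilon=(1+\chi)\ov\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
For $\la=\rho$ and $k=1$ we use the rule of $\qrst$, which is stochastic by \cite[\S\S4.4, 5.1]{AF}. This gives (1). On these squares, (2) holds by Theorems \ref{thm:main} and \ref{thm:whit}, and (3) holds by the result quoted above.

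For all other $\la,\rho,k$, let $M_1(q)$, $M_3(q)$ and $M_4(t)$ be the matrices of $q$-RSK, $q$-Burge and $t$-Burge. They are regular and nonnegative on $[0,1)$. The first two satisfy $\pi M=\ov\pi$ at $t=0$, by Theorems \ref{thm:local} and \ref{thm:whit}, and the third satisfies it at $q=0$. The matrices $E_{\rm row}=M_1(0)$ and $E_\col=M_3(0)=M_4(0)$ are the permutation matrices of RSK and of the Burge correspondence.

We need one more rule at $q=0$. The vectors $\pi$ and $\ov\pi$ are uniform at $q=t=0$, so at $q=0$ the vector $\pi E_{\rm row}-\ov\pi$ is divisible by $t$. Lemma \ref{lem:repair}, with $F=E_{\rm row}$ and $\eta=t$, gives a matrix $M_2(t)$. It is regular and nonnegative on $[0,1)$, satisfies $\pi M_2=\ov\pi$ at $q=0$, and has $M_2(0)=E_{\rm row}$.

Now put
\[
\hat q=\frac q{1+qt},\qquad\hat t=\frac t{1+qt},\qquad\eta=\hat q\,\hat t.
\]
Inverting $q$ and $t$ exchanges $\hat q$ and $\hat t$. Both functions are therefore regular on $\Omega$, with values in $[0,1)$. It follows that
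\[
F=\frac1{1+qt}\,M_1(\hat q)\,E_{\rm row}^{-1}\,M_2(\hat t)+\frac{qt}{1+qt}\,M_3(\hat t)\,E_\col^{-1}\,M_4(\hat q)
\]
is stochastic. Its values on the four edges of $\Omega$ are
\[
F|_{t=0}=M_1(q),\qquad F|_{q=0}=M_2(t),\qquad F|_{t=\infty}=M_3(q^{-1}),\qquad F|_{q=\infty}=M_4(t^{-1}).
\]
Since $\pi$ and $\ov\pi$ are invariant under inversion, $\pi F-\ov\pi$ vanishes on all four edges. The reduced numerator of each of its entries is thus divisible by $qt$ in the coordinates of the first square, and by $q^{-1}t^{-1}$ in those of the second. Hence $\varepsilon=(\pi F-\ov\pi)/\eta$ is regular on $\Omega$.

Lemma \ref{lem:repair} gives a stochastic matrix $M$ with $\pi M=\ov\pi$ which agrees with $F$ on the four edges. We take it as the forward probabilities. The backward probabilities are then regular and nonnegative as well. This proves (2) and (3), and (4) follows from (2) by regularity at the corners.

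The vectors $\pi$ and $\ov\pi$ are symmetric in $\la$ and $\rho$ by Lemma \ref{lem:weights}. So are $M_1$ and $M_3$, by Theorem \ref{thm:whit}, and $M_4$, by \cite{BM}. Hence $M_2$ and $M$ are symmetric in $\la$ and $\rho$, and Lemma \ref{lem:growth} completes the proof.
\end{proof}

\end{document}
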